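\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\RFRS}{\mathrm{RFRS}}
\newcommand{\RFR}{\mathrm{RFR}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PB}{\mathrm{PB}}
\newcommand{\VB}{\mathrm{VB}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PS}{\mathrm{P}\Sigma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\wt}{\widetilde}
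\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Virtual braid groups and classical FC-type Artin groups are virtually $\RFRS$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20F65, 20E26}
\keywords{Artin groups, virtual braid groups, McCool groups, $\RFRS$ groups, $\RFR p$ groups, residual finiteness}

\begin{document}

\begin{abstract}
Wu and Ye proved that pure braid groups are $\RFRS$ and asked whether all Artin groups are virtually $\RFRS$. We give a positive answer for a class which contains every Artin group of FC type with no standard parabolic subgroup of type $E_6$, $F_4$ or $H_4$. The same theorem shows that virtual braid groups are virtually $\RFRS$. In particular, all these groups are residually finite. Along the way we prove that McCool groups and the pure Artin groups of type $D_n$ are $\RFRS$.
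\end{abstract}

\maketitle

\section*{Introduction}

Agol introduced \emph{residually finite rationally solvable} ($\RFRS$) groups in his criterion for virtual fibering of $3$-manifolds \cite{Ago08}, which Kielak later extended to groups \cite{Kie20}. A finitely generated group $G$ is $\RFRS$ if it has finite-index normal subgroups $G=G_0\geq G_1\geq\cdots$ which intersect trivially and satisfy $\ker(G_i\to H_1(G_i;\bQ))\leq G_{i+1}$. Asking that each $G_i/G_{i+1}$ be an elementary abelian $p$-group gives the stronger property $\RFR p$ of Koberda and Suciu \cite{KS20}.

Wu and Ye \cite{WY26} showed that the pure braid group $\PB_n$ is $\RFR p$ for all primes $p$. They concluded that the Artin groups of types $A_n$, $B_n$, $I_2(m)$, $\wt A_n$ and $\wt C_n$ are virtually $\RFR p$, and raised the following question.

\begin{ques}[\cite{WY26}]\label{ques}
Does every Artin group have an $\RFRS$ subgroup of finite index?
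\end{ques}

A later version of \cite{WY26} announces that pure braid groups are not virtually special, so one cannot hope for a positive answer through embeddings in right-angled Artin groups.

Let $A$ be the Artin group of a Coxeter matrix $(m_{st})$ on a finite set $S$. A \emph{clique} is a subset of $S$ on which all $m_{st}$ are finite. It is \emph{irreducible} if its Coxeter diagram is connected. Our main result puts a condition on the irreducible cliques only. They may overlap in any way.

\begin{athm}\label{thm:main}
Let $A$ be an Artin group in which every irreducible clique has one of the types
\[
A_n,\quad B_n,\quad D_n,\quad H_3,\quad I_2(m),\quad \wt A_n,\quad \wt C_n .
\]
Then $A$ is virtually $\RFR 2$, and hence virtually $\RFRS$. If $D_n$ $(n\geq4)$ and $H_3$ do not occur, then $A$ is virtually $\RFR p$ for every prime $p$.
\end{athm}

The group $A$ is of \emph{FC type} if every clique generates a finite Coxeter group.

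\begin{cor}\label{cor:main}
The following groups are virtually $\RFRS$, and in particular residually finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Artin groups of FC type with no standard parabolic subgroup of type $E_6$, $F_4$ or $H_4$. These include all triangle-free Artin groups, and all Artin groups of FC type whose cliques have at most three elements.
\item The virtual braid groups $\VB_n$. These are virtually $\RFR p$ for every prime $p$.
\end{enumerate}
\end{cor}

To our knowledge, even residual finiteness is new for triangle-free Artin groups in general, and for $\VB_n$ with $n\geq4$. It was known for even Artin groups of FC type \cite{BMP19}, for Artin groups defined by forests \cite{BJP18}, and for certain two-dimensional Artin groups \cite{Jan22}.

We do not settle Question~\ref{ques}. Among the irreducible spherical types, Theorem~\ref{thm:main} leaves exactly $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$. It also says nothing about most non-spherical cliques.

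One ingredient of the proof is a direct strengthening of the theorem of Wu and Ye. Let $G=\langle x_1\rangle*\cdots*\langle x_n\rangle$ be a free product of $n\geq2$ nontrivial cyclic groups. Write $\PS(G)$ for the group of automorphisms that send each $x_i$ to a conjugate of itself. For a free group $F_n$ this is the \emph{McCool group}, which contains $\PB_n$ by Artin's representation.

\begin{athm}\label{thm:mccool}
The McCool group $\PS(F_n)$ is $\RFR p$ for every prime $p$. For any $G$ as above, $\PS(G)$ is virtually $\RFRS$, and it is virtually $\RFR p$ if the finite factors of $G$ are $p$-groups.
\end{athm}

\begin{cor}\label{cor:pure}
The pure Artin groups of types $D_n$ and $H_3$ are $\RFR2$. The pure braid groups of the complex reflection groups $G(de,e,n)$ are $\RFRS$. The Artin groups of type $\wt B_n$ are virtually $\RFR2$.
\end{cor}

Several ideas below come from earlier work. The proof of Theorem~\ref{thm:mccool} is an algebraic form of the arc-cyclic covers and the boundary control of \cite{WY26}. Word length replaces self-intersection number, as in Magnus's rewriting method, and the new difficulty is torsion. The groups $Y(\Phi)$ and $K(\Psi)$ of \S\ref{sec:YB} come from the theory of virtual braid groups and virtual Artin groups \cite{Bar04,BB09,BPT23}. The view of type $D_n$ as a braid group with a cone point is found in \cite{All02,CP05}. Coloring walls in a finite quotient, and reading hyperplane labels in a right-angled Artin group, are ideas of Haglund and Wise \cite{HW08,HW10}.

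In \S\ref{sec:towers} we express the $\RFRS$ condition as the triviality of a radical, and in \S\ref{sec:free} we prove Theorem~\ref{thm:mccool}. The obstacle to passing from cliques to $A$ is that an Artin group with odd labels need not retract onto its parabolic subgroups. In \S\ref{sec:YB} we get around this by coloring roots modulo $5$. This gives homomorphisms from a finite-index subgroup of $A$ to groups controlled by Theorem~\ref{thm:mccool}, each injective on the pure Artin group of a given clique. In \S\ref{sec:double} we use them to separate double cosets inside each clique. In \S\ref{sec:cube} we show, using a CAT(0) cube complex, that this local separation forces the radical to vanish. The proofs are completed in \S\ref{sec:proofs}.

\section{Towers and open subgroups}\label{sec:towers}

We restate the partial towers of \cite[\S1]{WY26} in topological language. Fix a nonempty set $P$ of primes. A \emph{$P$-number} is a positive integer whose prime factors lie in $P$.

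\begin{defn}
A \emph{tower} in a group $G$ is a chain $G=G_0\geq\cdots\geq G_r$ in which $G_{i+1}=\phi_i^{-1}(p_i\bZ)$ for some homomorphism $\phi_i\colon G_i\to\bZ$ and some $p_i\in P$. A subgroup is \emph{open} if it contains the last term of a tower. The \emph{radical} $\rad(G)$ is the intersection of the open subgroups.
\end{defn}

\begin{lem}\label{lem:open}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Preimages of open subgroups are open. Hence homomorphisms map radicals into radicals.
\item If $H$ is open in $G$, then every open subgroup of $H$ is open in $G$. Hence $\rad(H)=\rad(G)$, and finite intersections of open subgroups are open.
\item A homomorphism from a finitely generated free or free abelian group to an abelian group whose order is a $P$-number has open kernel.
\item Let $G$ be finitely generated. If $\rad(G)=1$, then $G$ is $\RFRS$. For $P=\{p\}$, we have $\rad(G)=1$ if and only if $G$ is $\RFR p$.
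\end{enumerate}
\end{lem}

\begin{proof}
Towers pull back to towers, which gives (i). For (ii), let $G_r\leq H$ be the last term of a tower in $G$, and continue this tower by intersecting $G_r$ with a tower in $H$. For (iii), a homomorphism to $\bZ/m$ lifts to $\bZ$, and $m\bZ$ is open in $\bZ$ when $m$ is a $P$-number.

Suppose that $G$ is finitely generated and $\rad(G)=1$. Excluding the nontrivial elements one at a time, we obtain an infinite tower with trivial intersection. Replace each term by its normal core $C_i$ in $G$. The kernel of $C_i\to H_1(C_i;\bQ)$ and the subgroup generated by the $p_i$-th powers in $C_i$ are normal in $G$ and lie in $G_{i+1}$. So they lie in $C_{i+1}$, as required. Conversely, the terms of an $\RFR p$ chain are open by (i)--(iii).
\end{proof}

Let $G'$ be a finite-index normal subgroup of $G$. Every open subgroup of $G'$ contains an open subgroup $N$ of $G'$ that is normal in $G$. These $N$ form a neighborhood basis for a group topology on $G$, the topology \emph{defined by $G'$}. The closure of $X\subseteq G$ is $\overline X=\bigcap_N XN$.

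\section{Free products of cyclic groups}\label{sec:free}

Let $G=C_1*\cdots*C_n$, where $n\geq 2$ and $C_i=\langle x_i\rangle\neq1$. Assume that the order of each finite $C_i$ is a $P$-number. Let $\chi_i\colon G\to C_i$ be the retraction, and let $G^0$ be the intersection of the kernels of those $\chi_i$ for which $C_i$ is finite. By Kurosh's theorem, $G^0$ is a finitely generated free group. We write $\iota_g$ for conjugation by $g$.

For $\varphi\in\PS(G)$, write $\varphi(x_j)=w_jx_jw_j^{-1}$. The element $w_j=w_j(\varphi)$ is unique up to right multiplication by $C_j$, and we may take
\begin{equation}\label{eq:w}
w_j(\varphi\psi)=\varphi(w_j(\psi))\,w_j(\varphi).
\end{equation}
Thus, for $i\neq j$, the \emph{linking number} $\ell_{ji}(\varphi)=\chi_i(w_j)$ is a homomorphism $\PS(G)\to C_i$. Let $\PS^0(G)$ be the intersection of the kernels of those $\ell_{ji}$ for which $C_i$ is finite. It is a finite-index normal subgroup of $\PS(G)$.

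When $n=2$, every $\varphi\in\PS(G)$ is inner. Indeed, after composing with an inner automorphism we may assume that $w_1=1$, and that $w_2$ is trivial or has a normal form starting in $C_2$ and ending in $C_1$. In the second case, normal forms show that $x_2$ is not in the image of $\varphi$.

Choose $p\in P$, dividing $|C_1|$ if $C_1$ is finite. The subgroup $G'=\chi_1^{-1}(\langle x_1^p\rangle)$ has index $p$ and is $\PS(G)$-invariant. It is the free product of the cyclic groups generated by
\[
y_0=x_1^p\quad(\text{omitted if trivial}),\qquad y_{j,r}=x_1^rx_jx_1^{-r}\quad(2\leq j\leq n,\ 0\leq r<p).
\]
So $G'$ satisfies the same assumptions as $G$.

\begin{lem}[Lifting]\label{lem:lift}
There is an open subgroup $\Gamma\leq\PS^0(G)$ whose elements restrict to elements of $\PS^0(G')$.
\end{lem}

\begin{proof}
An element $\varphi\in\PS^0(G)$ conjugates $y_0$ by $w_1$, which can be chosen in $G'$. It conjugates $y_{j,r}$ by
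\[
u_{j,r}=w_1x_1^rw_1^{-1}w_jx_1^{-r},\qquad\text{where}\quad \chi_1(u_{j,r})=\ell_{j1}(\varphi).
\]
Let $\Gamma_1\leq\PS^0(G)$ be the subgroup on which all $\ell_{j1}$ take values in $\langle x_1^p\rangle$. It is open: either $C_1\cong\bZ$, or $\Gamma_1=\PS^0(G)$. Its elements restrict to elements of $\PS(G')$. The retraction $G'\to\langle y_0\rangle$ is the restriction of $\chi_1$. So if $C_1$ is finite, the linking numbers with values in $\langle y_0\rangle$ vanish on $\Gamma_1$.

Now fix $k\geq2$ with $C_k$ finite, and let $q\colon G\to H=C_1*C_k$ be the retraction. Each $\varphi$ induces an inner automorphism $\iota_{h(\varphi)}$ of $H$, and $h$ is a homomorphism because $H$ has trivial center. For $j\neq1,k$, the element $q(w_j)$ depends only on $\varphi$, and \eqref{eq:w} shows that
\[
h_j(\varphi)=q(w_j)^{-1}h(\varphi)
\]
is a homomorphism too. We can choose $w_1$ and $w_k$ with $q(w_1)=q(w_k)=h(\varphi)$. By the definition of $\PS^0(G)$, it follows that $h$ and all $h_j$ map $\PS^0(G)$ into the free group $H^0$.

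Put $H'=H\cap G'$ and $L=H^0\cap\langle y_0\rangle[H',H']$. Then $L$ is normal in $H$. Applying Lemma~\ref{lem:open}(iii) to $H^0$ and then to $H^0\cap H'$ shows that $L$ is open in $H^0$. So the subgroup $\Gamma_k\leq\Gamma_1$ on which $h$ and all $h_j$ take values in $L$ is open.

For $\varphi\in\Gamma_k$ we have $q(w_j)\in L$ for every $j$, and therefore $q(u_{j,r})\in L$. Each retraction $G'\to\langle y_{k,s}\rangle$ factors through $q$ and kills $L$. So all linking numbers with values in $\langle y_{k,s}\rangle$ vanish on $\Gamma_k$. Let $\Gamma$ be the intersection of $\Gamma_1$ and the groups $\Gamma_k$.
\end{proof}

\begin{thm}\label{thm:rad}
The radical of $\PS^0(G)$ is trivial.
\end{thm}

\begin{proof}
We first show that $\iota_g\in\rad(\PS^0(G))$ implies $g=1$. We induct on the word length of $g$ in the letters $x_i^{\pm1}$, for all $G$ simultaneously.

Suppose that $g\neq1$. Renumbering or inverting generators does not change $\PS^0(G)$, so we may assume that a shortest word for $g$ begins with $x_1$. Take $G'$ and $\Gamma$ as above. Since $\iota_g\in\Gamma$, we have $\chi_1(g)=\ell_{21}(\iota_g)\in\langle x_1^p\rangle$, so $g\in G'$. By Lemma~\ref{lem:open}, $\iota_g\in\rad(\Gamma)$, and its restriction to $G'$ lies in $\rad(\PS^0(G'))$.

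Rewrite $g$ in the generators of $G'$, using the Schreier transversal $1,x_1,\dots,x_1^{p-1}$. Each letter produces at most one letter, and the initial $x_1$ produces none. So $g$ is shorter in $G'$, and induction gives $g=1$, a contradiction.

Finally, let $\varphi\in\rad(\PS^0(G))$. The radical is normal in $\PS(G)$, so it contains $\varphi\iota_g\varphi^{-1}\iota_g^{-1}=\iota_{\varphi(g)g^{-1}}$ for every $g\in G$. Hence $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mccool}]
The group $\PS(G)$ is finitely generated \cite{FR40}, and $\PS^0(F_n)=\PS(F_n)$. Apply Theorem~\ref{thm:rad} and Lemma~\ref{lem:open}(iv).
\end{proof}

Each $\varphi\in\PS(F_n)$ induces an automorphism $\bar\varphi\in\PS(G)$.

\begin{cor}\label{cor:semidirect}
The finite-index subgroup $G^0\rtimes\PS(F_n)$ of $G\rtimes\PS(F_n)$ has trivial radical.
\end{cor}

\begin{proof}
Let $m$ be the product of the orders of the finite factors. The pairs $(g,\varphi)$ for which all linking numbers of $\varphi$ are divisible by $m$ form an open subgroup. The map $(g,\varphi)\mapsto(\iota_g\bar\varphi,\varphi)$ embeds it in $\PS^0(G)\times\PS(F_n)$.
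\end{proof}

\section{Coloring roots}\label{sec:YB}

Let $W$ be the Coxeter group of $A$, let $\theta\colon A\to W$ be the map $\sigma_s\mapsto s$, and put $\PA=\ker\theta$. For $T\subseteq S$, the subgroup $A_T=\langle\sigma_t:t\in T\rangle$ is the Artin group on $T$ \cite{vdL83}. We put $\PA_T=\PA\cap A_T$ and $W_T=\theta(A_T)$.

Let $\Phi$ be the root system of $W$, with simple roots $\alpha_s$, reflections $r_\beta$ and form $\ip{\alpha_s}{\alpha_t}=-2\cos(\pi/m_{st})$. We use its standard properties freely. In particular, the roots supported on $T$ form the root system $\Phi_T$ of $W_T$, and $ws$ is longer than $w$ exactly when $w\alpha_s>0$.

For the rest of this section $W$ is \emph{simply laced}, meaning that $m_{st}\in\{2,3,\infty\}$ for $s\neq t$. Then $\Phi$ lies in the lattice $\Lambda=\bigoplus_s\bZ\alpha_s$, on which the form is integral. Put $\Lambda_T=\bigoplus_{t\in T}\bZ\alpha_t$, and let $W(5)$ be the kernel of the action of $W$ on $\Lambda/5\Lambda$.

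\subsection{Yang--Baxter groups}

\begin{defn}
The group $Y(\Phi)$ has generators $\lambda_\beta$, $\beta\in\Phi$, and relations
\[
\lambda_\beta\lambda_\gamma=\lambda_\gamma\lambda_\beta\quad\text{if }\ip\beta\gamma=0,\qquad
\lambda_\beta\lambda_{\beta+\gamma}\lambda_\gamma=\lambda_\gamma\lambda_{\beta+\gamma}\lambda_\beta\quad\text{if }\ip\beta\gamma=-1 .
\]
A subset $Z\subseteq\Phi$ is \emph{closed} if it never contains exactly two of $\beta,\gamma,\beta+\gamma$ when $\ip\beta\gamma=-1$.
\end{defn}

For closed $Z$ there is an endomorphism $\pi_Z$ of $Y(\Phi)$ that fixes $\lambda_\beta$ for $\beta\in Z$ and kills the other generators. We have $\pi_Z\pi_{Z'}=\pi_{Z\cap Z'}$.

The group $W$ acts on $Y(\Phi)$ by ${}^w\lambda_\beta=\lambda_{w\beta}$. In $Y(\Phi)\rtimes W$ put $\delta_\beta=\lambda_\beta r_\beta$. In terms of these elements, the two defining relations read
\begin{equation}\label{eq:delta}
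\delta_\beta\delta_\gamma=\delta_\gamma\delta_\beta\quad\text{if }\ip\beta\gamma=0,\qquad
\delta_\beta\delta_\gamma\delta_\beta=\delta_\gamma\delta_\beta\delta_\gamma\quad\text{if }\ip\beta\gamma=-1 .
\end{equation}
So $\sigma_s\mapsto\delta_{\alpha_s}$ defines a homomorphism $A\to Y(\Phi)\rtimes W$. Write it as $g\mapsto c(g)\theta(g)$. Then
\begin{equation}\label{eq:cocycle}
c(gh)=c(g)\cdot{}^{\theta(g)}c(h),\qquad c(\sigma_s)=\lambda_{\alpha_s},\qquad c(\sigma_s^{-1})=\lambda_{-\alpha_s}^{-1}.
\end{equation}
Thus $c$ is a homomorphism on $\PA$. More generally, if a homomorphism $\Theta\colon Y(\Phi)\to R$ is invariant under $W'\leq W$, then $\Theta c$ is a homomorphism on $\theta^{-1}(W')$.

For a finite simply laced root system $\Psi$, let $K(\Psi)$ be the Artin group with generators $\delta_\beta$, $\beta\in\Psi$, and relations \eqref{eq:delta}. The same change of generators gives
\begin{equation}\label{eq:KY}
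Y(\Psi)\rtimes W(\Psi)=K(\Psi)\rtimes W(\Psi).
\end{equation}

For $\Psi=\{e_i-e_j\}$ of type $A_{n-1}$, the group \eqref{eq:KY} is $\VB_n$ \cite{Bar04,BB09}. It has a representation $\rho$ in $\Aut(F_n)$ in which $W(\Psi)$ permutes the basis and $\delta_{e_i-e_j}$ acts as
\[
d_{ij}\colon\quad x_i\mapsto x_ix_jx_i^{-1},\qquad x_j\mapsto x_i,\qquad x_k\mapsto x_k\quad(k\neq i,j).
\]
Note that $\rho(Y(\Psi))\leq\PS(F_n)$.

Artin's representation $\sigma_i\mapsto d_{i,i+1}$ of the braid group $\Br_n$ is faithful. With indices modulo $n\geq3$, the same formula gives a faithful representation of the Artin group of type $\wt A_{n-1}$ in $\Aut(F_n)$ \cite[Theorem 5.4]{BB16}. We recall why. Put $b=\sigma_n^2\sigma_{n-1}\cdots\sigma_1\in\Br_{n+1}$. Then $\sigma_1,\dots,\sigma_{n-1},b\sigma_1b^{-1}$ are standard generators of a copy of this Artin group \cite{KP02}, and it meets the center trivially. The center is the kernel of the action of $\Br_{n+1}$ on $F_{n+1}/\ncl{x_1\cdots x_{n+1}}=F_n$, on which $b$ acts by the cyclic shift $x_{i+1}\mapsto x_i$.

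\subsection{The coloring homomorphism}

Let $T\subseteq S$ have type $A_n$, $D_n$ or $\wt A_n$, with $n\geq2$ in the last case. In the first two cases let $\Psi=\Phi_T$, and let $\eta$ be the identity of $\Lambda_T$. In the third, let $\Psi$ have type $A_n$, and let $\eta\colon\Lambda_T\to\bZ\Psi$ send the simple roots to the $e_i-e_{i+1}$, with indices modulo $n+1$. In each case $\eta$ preserves the form and maps $\Phi_T$ to $\Psi$.

A root $\beta\in\Phi$ has \emph{color} $\psi\in\Psi$ if $\beta\equiv v\pmod{5\Lambda}$ for some $v\in\Lambda_T$ with $\eta(v)=\psi$.

\begin{lem}[Coloring]\label{lem:color}
A root has at most one color, and the roots of $\Phi_{S\setminus T}$ have none. There is a $W(5)$-invariant homomorphism $\kappa\colon Y(\Phi)\to Y(\Psi)$ that sends $\lambda_\beta$ to $\lambda_\psi$ if $\beta$ has color $\psi$, and to $1$ if $\beta$ has no color. On $\PA_T$, the map $\kappa c$ agrees with the homomorphism $A_T\to K(\Psi)$, $\sigma_t\mapsto\delta_{\eta(\alpha_t)}$.
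\end{lem}

\begin{proof}
If $\beta,\gamma$ have colors $\psi,\psi'$, then $\ip\beta\gamma\equiv\ip\psi{\psi'}\pmod5$. Since $|\ip\psi{\psi'}|\leq2$, equality holds whenever $|\ip\beta\gamma|\leq2$. Taking $\beta=\gamma$ gives uniqueness. A colored root in $\Phi_{S\setminus T}$ would lie in $5\Lambda$, which is impossible as $\ip\beta\beta=2$.

A relation involving at most one colored root is respected by $\kappa$. Orthogonal colored roots have orthogonal colors. Suppose that $\ip\beta\gamma=-1$ and that two of $\beta,\gamma,\beta+\gamma$ are colored. The corresponding sum or difference of their colors is a root of $\Psi$, and it is the color of the third. So the relation maps to a relation of $Y(\Psi)$.

Invariance is clear. The last assertion holds because $\eta$ intertwines $r_{\alpha_t}$ with $r_{\eta(\alpha_t)}$.
\end{proof}

For type $D_n$ we need a substitute for $\rho$. We obtain one by applying Lemma~\ref{lem:color} in an auxiliary Artin group.

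\begin{lem}[Type $D_n$]\label{lem:D}
Let $\Psi$ have type $D_n$, and view the Artin group $A(D_n)$ as the subgroup of $K(\Psi)$ on the simple roots. There is a homomorphism $\rho_D$ from $K(\Psi)\rtimes W(\Psi)$ onto a virtually $\RFR2$ group which is injective on the pure Artin group $\PA(D_n)$.
\end{lem}

\begin{proof}
Let $S^+$ consist of a symbol $z$ and the two-element subsets $ij$ of $\{1,\dots,n\}$. Give the label $3$ to the pair $z,12$ and to any two distinct subsets that meet. Give the label $2$ to all other pairs. Let $A^+$ and $W^+$ be the resulting Artin and Coxeter groups. The set $T^+=\{z,12,23,\dots,(n-1)n\}$ has type $A_n$. We identify its Artin group with $\Br_{n+1}$, on strands $0,\dots,n$, so that $\alpha_z=e_0-e_1$.

Let $G$ be the free product of $n$ groups $\langle x_i\rangle$ of order two, and let $q\colon F_{n+1}\to G$ kill $x_0$. By \eqref{eq:w}, there is a homomorphism
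\[
\Xi\colon\PS(F_{n+1})\to G\rtimes\PS(F_n),\qquad \varphi\mapsto\bigl(q(w_0(\varphi))^{-1},\varphi'\bigr),
\]
where $\varphi'$ is the induced automorphism of $F_{n+1}/\ncl{x_0}$. Since $d_{0i}^2$ conjugates both $x_0$ and $x_i$ by $x_0x_i$, the element $\Xi(d_{0i}^2)=(x_i,1)$ has order two. With $\kappa$ as in Lemma~\ref{lem:color} for $T^+$, we get a homomorphism $\xi=\Xi\rho\kappa c$ on $\theta^{-1}(W^+(5))$.

Put $\tau=\sigma_z^2$. Let $L\leq A^+$ be generated by $\tau$ and all $\sigma_{ij}$, and let $M$ be the normal closure of $\tau^2$ in $L$. We claim that $\xi(M)=1$. For $l\in L$, \eqref{eq:cocycle} gives
\[
c(l\tau l^{-1})=c(l)\,\lambda_\gamma\lambda_{-\gamma}\,c(l)^{-1},\qquad\gamma=\theta(l)\alpha_z.
\]
The coefficient of $\alpha_z$ in $\gamma$ is $1$, because $\theta(l)$ is a product of simple reflections other than $z$. So either $\pm\gamma$ have no color, or $\gamma$ has color $e_0-e_i$ for some $i$. Thus $\rho\kappa(\lambda_\gamma\lambda_{-\gamma})$ is $1$ or $d_{0i}^2$, and the claim follows. Hence $\xi$ is defined on $L_0/M$, where $L_0=L\cap\theta^{-1}(W^+(5))$ has finite index in $L$.

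Write $\Psi=\{\pm e_i\pm e_j\}$, with simple roots $-e_1-e_2$ and $e_i-e_{i+1}$. Define $\omega\colon K(\Psi)\to L/M$ by
\[
\delta_{\pm(e_1+e_2)}\mapsto\tau\sigma_{12}\tau^{-1},\qquad \delta_{\pm e_i\pm e_j}\mapsto\sigma_{ij}\quad\text{for all other roots}.
\]
This respects \eqref{eq:delta}. Indeed, $\tau$ commutes with $\sigma_{ij}$ for $ij\neq12$, and the relation $(\tau\sigma_{12})^2=(\sigma_{12}\tau)^2$ shows that $\sigma_{12}$ commutes with $\tau\sigma_{12}\tau^{-1}$ modulo $M$. The subgroup $K_0=\omega^{-1}(L_0/M)$ has finite index in $K(\Psi)$.

We show that $K_0$ contains $\PA(D_n)$ and that $\xi\omega$ is injective on it. Put $\sigma_i=\sigma_{i(i+1)}$. The subgroup $E=\langle\tau,\sigma_1,\dots,\sigma_{n-1}\rangle$ of $\Br_{n+1}$ consists of the braids whose permutation fixes $0$, and it is the Artin group of type $B_n$ on these generators. Let $M_E$ be the normal closure of $\tau^2$ in $E$. Comparing presentations gives $E/M_E=A(D_n)\rtimes\langle\tau\rangle$, with $\tau$ exchanging the two ends of the fork. On $A(D_n)$, the map $\omega$ is this inclusion followed by $E/M_E\to L/M$. The inclusion sends $\PA(D_n)$ into $\PB_{n+1}/M_E$. So $\PA(D_n)\leq K_0$, and it suffices to show that $\ker\xi\cap\PB_{n+1}\leq M_E$.

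On $\PB_{n+1}$, the map $\xi$ is Artin's representation followed by $\Xi$. A braid in its kernel therefore becomes trivial when strand $0$ is erased. Such braids form a free group with basis
\[
\tau_i=b_i\tau b_i^{-1},\qquad b_i=\sigma_{i-1}^{-1}\cdots\sigma_1^{-1}\qquad(1\leq i\leq n).
\]
As $b_i$ fixes $x_0$ and sends $x_1$ to $x_i$, we have $\xi(\tau_i)=(x_i,1)$. So the kernel is normally generated by the $\tau_i^2$, which lie in $M_E$.

Finally, let $\rho_D$ be the quotient of $K(\Psi)\rtimes W(\Psi)$ by the intersection of the finitely many conjugates of $\ker(\xi\omega|_{K_0})$. A finite-index subgroup of its image embeds in a finite power of $G\rtimes\PS(F_n)$. So the image is virtually $\RFR2$ by Corollary~\ref{cor:semidirect}.
\end{proof}

\begin{prop}[Local embeddings]\label{prop:local}
Let $W$ be simply laced, and let $T\subseteq S$ have type $A_n$, $D_n$ or $\wt A_n$ as above. Let $p$ be a prime, with $p=2$ in type $D_n$. There is a $W(5)$-invariant homomorphism $\Theta\colon Y(\Phi)\to R$ such that:
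\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Theta c$ is injective on $\PA_T$, and $\Theta(\lambda_\beta)=1$ for $\beta\in\Phi_{S\setminus T}$;
\item $R$ has a finite-index normal $\RFR p$ subgroup $R^0$, and $R^0=R$ in type $\wt A_n$.
\end{enumerate}
\end{prop}

\begin{proof}
In types $A_n$ and $\wt A_n$, take $\Theta=\rho\kappa$ and $R=\PS(F_{n+1})$. Then (i) follows from Lemma~\ref{lem:color} and the two faithful representations above, and (ii) from Theorem~\ref{thm:mccool}. In type $D_n$, take $\Theta=\rho_D\kappa$.
\end{proof}

\section{Double coset control}\label{sec:double}

In this section and the next, $P=\{p\}$. We first work in Coxeter groups, then reduce arbitrary labels to simply laced ones, and finally treat Artin groups.

\subsection{Coxeter groups}

\begin{lem}\label{lem:coxeter}
Let $W$ be simply laced, with the topology defined by $W(5)$. Let $T,U,V\subseteq S$, and let $T'$ be a component of the diagram of $T$ of type $A_n$, $D_n$ or $\wt A_n$, with $n\geq2$ in the last case.
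\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $w\in W_T\cap\overline{W_UW_V}$. If $w^{-1}\alpha_s>0$ for all $s\in T'\cap U$ and $w\alpha_s>0$ for all $s\in T'\cap V$, then the component of $w$ in $W_{T'}$ is trivial.
\item If $\beta\in\Phi_{T'}$ and $r_\beta\in\overline{W_U}$, then $\beta\in\Phi_U$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) follows from (i), applied with $V=\emptyset$ to the shortest element of $W_{T'\cap U}r_\beta$.

For (i), suppose that the component is nontrivial. Then $I=\{\beta\in\Phi_{T'}:\beta>0,\ w^{-1}\beta<0\}$ is nonempty. By hypothesis, each $\beta\in I$ satisfies $\beta\notin\Phi_U$ and $w^{-1}\beta\notin\Phi_V$.

We claim that for some $\beta\in I$, no nonzero coefficient of $\beta$ or $w^{-1}\beta$ is divisible by $5$. In types $A_n$ and $D_n$, any $\beta\in I$ will do. In type $\wt A_n$, the vector $\zeta=\sum_{t\in T'}\alpha_t$ is fixed by $w$. The positive roots are the $\beta_0+i\zeta$, where $i\geq0$ and $\beta_0$ is a root with coefficients in $\{0,1\}$. So $I$ contains such a $\beta_0$, and $-w^{-1}\beta_0=\gamma_0+k\zeta$ with $\gamma_0$ of the same kind and $k\geq0$. For $0\leq i\leq k$, the root $\beta=\beta_0+i\zeta$ lies in $I$, and $-w^{-1}\beta=\gamma_0+(k-i)\zeta$. If $k\leq3$, take $i=0$. Otherwise take $i\leq4$ such that none of $i$, $i+1$, $k-i$, $k-i+1$ is divisible by $5$. This proves the claim, and for this $\beta$ we have
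\begin{equation}\label{eq:beta}
\beta\notin\Lambda_U+5\Lambda,\qquad w^{-1}\beta\notin\Lambda_V+5\Lambda.
\end{equation}

For $x\in\Lambda/5\Lambda$ and $a\in W$, define the finite sum
\[
\nu_x(a)=\sum_{\gamma\in\Phi,\ \gamma\equiv x}\bigl(\mathbf 1_{\Phi^+}(\gamma)-\mathbf 1_{a\Phi^+}(\gamma)\bigr).
\]
Then $\nu_x(ab)=\nu_x(a)+\nu_{a^{-1}x}(b)$, so each $\nu_x$ is a homomorphism on $W(5)$. For each $e\geq1$ we can therefore write $w=abu$ with $a\in W_U$, $b\in W_V$, $u\in W(5)$ and all $\nu_x(u)$ divisible by $p^e$. By \eqref{eq:beta}, $\nu_\beta(a)=0$. Since $a^{-1}\beta\equiv bw^{-1}\beta$, also $\nu_{a^{-1}\beta}(b)=0$. Thus $p^e$ divides $\nu_\beta(w)$ for all $e$, and $\nu_\beta(w)=0$.

On the other hand, no root of $\Phi_{T\setminus T'}$ is congruent to $\pm\beta$, so
\[
\nu_\beta(w)=\#\{\gamma\in I:\gamma\equiv\beta\}-\#\{\gamma\in I:\gamma\equiv-\beta\}.
\]
If $\gamma\in I$ and $\gamma\equiv-\beta$, then $\ip\beta\gamma=-2$, so $\beta+\gamma$ is a nonzero isotropic vector. Then $T'$ is affine and $\beta+\gamma$ is a positive multiple of $\zeta$. This is impossible, since $w^{-1}$ makes both roots negative. Hence $\nu_\beta(w)\geq1$, a contradiction.
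\end{proof}

\subsection{Unfolding}

Now let $(m_{st})$ be arbitrary. The following construction is a variant of those in \cite{Cri99,Par02}.

Put $\Omega=\prod_m\{1,\dots,m-1\}$, where $m$ runs over the distinct finite labels $m\geq4$. Define symmetric $\Omega\times\Omega$ matrices as follows. Let $X_2=0$, $X_3=\mathrm{Id}$ and $X_\infty=2\,\mathrm{Id}$. For $m\geq4$, let $X_m(o,o')=1$ if $o$ and $o'$ differ by $1$ in coordinate $m$ and agree elsewhere, and let $X_m(o,o')=0$ otherwise. Put $\wt S=S\times\Omega$, and $\wt U=U\times\Omega$ for $U\subseteq S$. Define a simply laced Coxeter matrix on $\wt S$ by letting $\Pi_s=\{\alpha_{s,o}:o\in\Omega\}$ consist of orthogonal roots and setting
\[
\ip{\alpha_{s,o}}{\alpha_{t,o'}}=-X_{m_{st}}(o,o')\qquad(s\neq t).
\]
Let $\wt A$, $\wt W$, $\wt\Phi$ and $\wt\Lambda$ be the associated objects.

If $m=m_{st}$ is finite, the diagram on $\{s,t\}\times\Omega$ is a disjoint union of diagrams $A_{m-1}$. In each of them, the products of the two alternating classes of generators satisfy the braid relation of length $m$. Hence
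\[
f\colon A\to\wt A,\qquad\sigma_s\mapsto\prod_{o\in\Omega}\sigma_{s,o},
\]
is a homomorphism. It induces a homomorphism $W\to\wt W$, through which $W$ acts on $\wt\Phi$. Put $\wt c=cf\colon A\to Y(\wt\Phi)$ and $\wt\theta=\theta f\colon A\to\wt W$.

\begin{lem}\label{lem:signs}
Let $w\in W$, $s\in S$ and $\beta\in w\Pi_s$. Then $\beta$ has the same sign as $w\alpha_s$, and $\beta\in\wt\Phi_{\wt U}$ if and only if $w\alpha_s\in\Phi_U$. If $w\alpha_s=\alpha_t$, then $w\Pi_s=\Pi_t$.
\end{lem}

\begin{proof}
The positive vector $v_o=\prod_m\sin(o_m\pi/m)$ satisfies $X_mv=2\cos(\pi/m)v$ for every label $m$. So the linear map $\alpha_{s,o}\mapsto v_o\alpha_s$ is $W$-equivariant. As the coefficients of a root all have one sign, the first two claims follow. If $w\alpha_s=\alpha_t$, then $w\Pi_s$ consists of positive roots supported on $\{t\}\times\Omega$, and these form $\Pi_t$.
\end{proof}

The next lemma is a form of the retraction onto a pure parabolic subgroup from \cite{GP12,CP14}.

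\begin{lem}[Retraction]\label{lem:gate}
For $T,U\subseteq S$ and $g\in\PA_T$, there is $g_U\in\PA_{T\cap U}$ with $\pi_{\wt\Phi_{\wt U}}\wt c(g)=\wt c(g_U)$.
\end{lem}

\begin{proof}
Put $J=T\cap U$ and $\pi=\pi_{\wt\Phi_{\wt U}}$. For $g\in A_T$, write $\theta(g)=vd$, where $v\in W_J$ and $d$ is the shortest element of $W_J\theta(g)$. We show by induction on word length that $\pi\wt c(g)=\wt c(g')$ for some $g'\in A_J$ with $\theta(g')=v$. The lemma is the case $\theta(g)=1$.

Replacing $g$ by $g\sigma_s^{\epsilon}$, with $s\in T$ and $\epsilon=\pm1$, multiplies $\wt c(g)$ on the right by $\prod_{\beta\in vd\Pi_s}\lambda_{\epsilon\beta}^{\epsilon}$. By Deodhar's lemma there are two cases. In the first, $d\alpha_s\notin\Phi_J$ and $ds$ is shortest in $W_Jds$. Then $\pi$ kills the new factor by Lemma~\ref{lem:signs}, and we keep $g'$. In the second, $d\alpha_s=\alpha_t$ and $ds=td$ for some $t\in J$. Then $vd\Pi_s=v\Pi_t$, and we replace $g'$ by $g'\sigma_t^\epsilon$.
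\end{proof}

\begin{lem}\label{lem:component}
Let $T$ be an irreducible clique of a type listed in Theorem~\ref{thm:main}. Then $\wt T$ has a component $T'$ of type $A_k$, $D_k$ or $\wt A_k$ which meets $\{s\}\times\Omega$ for every $s\in T$, and for which $f$ followed by projection embeds $A_T$ in $\wt A_{T'}$. Type $D_k$ is needed only when $T$ has type $D_n$ or $H_3$.
\end{lem}

\begin{proof}
In types $A_n$, $D_n$ and $\wt A_n$, take $T'=T\times\{o\}$. In the other types, reading off the diagram gives components that realize the standard foldings
\[
I_2(m)\to A_{m-1},\qquad B_n\to A_{2n-1},\qquad H_3\to D_6,\qquad\wt C_n\to\wt A_{2n-1}.
\]
For $B_n$ and $\wt C_n$, take the component through $(s,o)$, where $s$ is an end vertex on an edge labeled $4$ and $o_4=2$. The first three foldings induce injections of Artin groups by \cite{Cri99}, and the last does by \cite[\S5]{Dig12}.
\end{proof}

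\subsection{Artin groups}

\begin{prop}[Double coset separation]\label{prop:double}
Let $A$ be as in Theorem~\ref{thm:main}, with $p=2$ if $D_n$ or $H_3$ occurs. There is a finite-index normal subgroup $A'\leq A$ such that, in the topology defined by $A'$,
\begin{equation}\label{eq:sep}
A_T\cap\overline{A_UA_V}=A_{T\cap U}A_{T\cap V}\qquad\text{for every clique $T$ and all }U,V\subseteq S.
\end{equation}
\end{prop}

\begin{proof}
For each irreducible clique $T_i$, take $T_i'$ from Lemma~\ref{lem:component}. Then take $\Theta_i\colon Y(\wt\Phi)\to R_i$ from Proposition~\ref{prop:local}, applied to $T_i'$. For $U\subseteq S$, the set $Z(U)=\wt\Phi\cap(\wt\Lambda_{\wt U}+5\wt\Lambda)$ is closed and $\wt W(5)$-invariant. Moreover $Z(U)\cap Z(V)=Z(U\cap V)$ and $Z(S)=\wt\Phi$. The finitely many maps $\Theta_i\pi_{Z(U)}\wt c$ are homomorphisms on $\wt\theta^{-1}(\wt W(5))$. Choose $A'$ inside this group so that each of them maps $A'$ into $R_i^0$. Then $\wt\theta\colon A\to\wt W$ is continuous.

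Let $g\in A_T\cap\overline{A_UA_V}$. From now on $T_i$ runs over the components of $T$. We may multiply $g$ by $A_{T\cap U}$ on the left and by $A_{T\cap V}$ on the right. So we may assume that $w=\theta(g)$ is shortest in $W_{T\cap U}wW_{T\cap V}$. By Lemmas~\ref{lem:signs} and \ref{lem:coxeter}(i), $\wt\theta(g)$ has trivial component in each $\wt W_{T_i'}$. By Lemma~\ref{lem:signs} again, $w\alpha_s>0$ for all $s\in T$. So $w=1$ and $g\in\PA_T$. It now suffices to prove, in the notation of Lemma~\ref{lem:gate}, that
\begin{equation}\label{eq:goal}
g=g_U\,g_{U\cap V}^{-1}\,g_V .
\end{equation}
On $\PA_T=\prod_i\PA_{T_i}$, the homomorphism $\Theta_i\wt c$ is injective on the $i$-th factor and kills the others. So we may fix $i$ and prove \eqref{eq:goal} after applying $\Theta_i\wt c$.

Write $\wt c(g)$ as a word in the $\lambda_\beta$ with $\beta\in\wt\Phi_{\wt T}$. Let $\Delta$ be the finite set of roots of $\wt\Phi_{T_i'}$ that occur in it. We choose an open subgroup $W'\leq\wt W(5)$, normal in $\wt W$, and closed $W'$-invariant sets $Z\supseteq\wt\Phi_{\wt U}$ and $Z'\supseteq\wt\Phi_{\wt V}$, such that
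\begin{equation}\label{eq:Z}
Z\cap\Delta\subseteq\wt\Phi_{\wt U},\qquad Z'\cap\Delta\subseteq\wt\Phi_{\wt V}.
\end{equation}
If $T_i'$ has type $A_k$ or $D_k$, its roots have coefficients of absolute value at most $2$. We then take $W'=\wt W(5)$, $Z=Z(U)$ and $Z'=Z(V)$. If $T_i'$ has type $\wt A_k$, we take
\[
Z=\{\beta:r_\beta\in\wt W_{\wt U}W'\},\qquad Z'=\{\beta:r_\beta\in\wt W_{\wt V}W'\}.
\]
These sets are closed, since the group generated by any two of $r_\beta,r_\gamma,r_{\beta+\gamma}$ contains the third. By Lemma~\ref{lem:coxeter}(ii), they satisfy \eqref{eq:Z} once $W'$ is small enough.

Consider the four maps $A\to R_i$ given by
\[
h_0=\Theta_i\wt c,\qquad h_1=\Theta_i\pi_Z\wt c,\qquad h_2=\Theta_i\pi_{Z\cap Z'}\wt c,\qquad h_3=\Theta_i\pi_{Z'}\wt c .
\]
On the open subgroup $A''=A'\cap\wt\theta^{-1}(W')$ they are homomorphisms with values in $R_i^0$. In the spherical case this is by the choice of $A'$, and in the affine case $R_i^0=R_i$.

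Let $N$ be an open subgroup of $R_i^0$ that is normal in $R_i$. As $g\in\overline{A_UA_V}$, we can write $gu=ab$ with $a\in A_U$, $b\in A_V$, $u\in A''$ and all $h_j(u)\in N$. Since $g$ is pure, $h_j(gu)=h_j(g)h_j(u)$. By \eqref{eq:cocycle},
\[
\wt c(gu)=yy',\qquad y=\wt c(a),\quad y'={}^{\wt\theta(a)}\wt c(b).
\]
The word $y$ involves only roots in $\wt\Phi_{\wt U}\subseteq Z$. Since $\wt\theta(a)=\wt\theta(u)\wt\theta(b)^{-1}$, the word $y'$ involves only roots in $\wt\theta(u)\wt\Phi_{\wt V}\subseteq Z'$. Writing $\pi=\pi_{Z\cap Z'}$, we obtain
\[
\pi_Z(yy')\,\pi(yy')^{-1}\,\pi_{Z'}(yy')=y\,\pi(y')\cdot\pi(y')^{-1}\pi(y)^{-1}\cdot\pi(y)\,y'=yy'.
\]
Hence $h_0(g)\equiv h_1(g)h_2(g)^{-1}h_3(g)$ modulo $N$. The subgroups $N$ intersect trivially, so this is an equality.

By \eqref{eq:Z}, Proposition~\ref{prop:local}(i) and Lemma~\ref{lem:gate}, the elements $h_1(g)$, $h_2(g)$, $h_3(g)$ are the images of $g_U$, $g_{U\cap V}$, $g_V$ under $\Theta_i\wt c$. This proves \eqref{eq:goal}.
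\end{proof}

\section{The cube complex step}\label{sec:cube}

The \emph{clique-cube complex} $\mathcal D$ of an Artin group $A$ has a vertex for each coset $aA_T$ with $T$ a clique, including $T=\emptyset$. Its cubes are the intervals $[aA_T,aA_{T'}]$ with $T\subseteq T'$. It is CAT(0) for every Artin group \cite{GP12}; see also \cite[\S2]{CM19}.

\begin{prop}\label{prop:cube}
Let $A$ be any Artin group, and let $A'$ be a finite-index normal subgroup satisfying \eqref{eq:sep}. Then $A'$ is $\RFR p$.
\end{prop}

\begin{proof}
Let $N$ be an open subgroup of $A'$ that is normal in $A$. Orient each edge $[aA_T,aA_{T\cup\{s\}}]$ towards the larger coset, and give it the \emph{label} $(s,NaA_{S\setminus\{s\}})$. Call labels $(s,X)$ and $(t,X')$ \emph{adjacent} if $s\neq t$, $m_{st}<\infty$ and $X\cap X'\neq\emptyset$. Let $Q_N$ be the right-angled Artin group on this finite graph.

Opposite sides of a square have the same label and orientation, and consecutive sides have adjacent labels. As $\mathcal D$ is simply connected and the labels are $N$-invariant, reading labels along a path from the vertex $\{1\}$ to the vertex $\{g\}$ defines a homomorphism $\mu\colon N\to Q_N$.

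We claim that two distinct edges at a vertex which do not span a square have distinct, nonadjacent labels for all small $N$. Since $A$ acts on the graph of labels, we may assume that the vertex is $A_T$. An incoming and an outgoing edge always span a square. Two outgoing edges that do not span a square end at $A_{T\cup\{s\}}$ and $A_{T\cup\{t\}}$ with $m_{st}=\infty$, and the claim is clear. Two incoming edges start at $aA_{T\setminus\{s\}}$ and $bA_{T\setminus\{t\}}$, with $a,b\in A_T$ and possibly $s=t$. If these cosets met, the edges would coincide or span a square. So $a^{-1}b\notin A_{T\setminus\{s\}}A_{T\setminus\{t\}}$. By \eqref{eq:sep}, the sets $NaA_{S\setminus\{s\}}$ and $NbA_{S\setminus\{t\}}$ are disjoint for small $N$. This proves the claim.

Suppose that $1\neq g\in\rad(A')$. Take the normal cube path $C_1,\dots,C_k$ from $v_0=\{1\}$ to $v_k=\{g\}$ \cite{NR98}. Thus $v_{i-1}$ and $v_i$ are opposite corners of the cube $C_i$. Moreover, every edge of $C_{i+1}$ at $v_i$ differs from all edges of $C_i$ at $v_i$, and fails to span a square with at least one of them. Choose $N$ so small that the claim holds for the finitely many pairs of edges involved.

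Then $\mu(g)$ is given by a nonempty word $B_1\cdots B_k$, where $B_i$ contains each label of $C_i$ exactly once, with exponent $\pm1$. Each label in $B_{i+1}$ is absent from $B_i$, and is nonadjacent to some label in $B_i$. So any two occurrences of a generator are separated by a generator that does not commute with it. The word is therefore reduced in $Q_N$, and $\mu(g)\neq1$.

But $g\in\rad(A')=\rad(N)$, and $\rad(Q_N)=1$ because right-angled Artin groups are $\RFR p$ \cite[Proposition 1.1]{KS20}. This contradicts Lemma~\ref{lem:open}(i). Hence $\rad(A')=1$.
\end{proof}

\section{Artin groups and virtual braid groups}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p=2$ if $D_n$ or $H_3$ occurs, and any prime $p$ otherwise. Proposition~\ref{prop:double} provides a finite-index subgroup $A'$ satisfying \eqref{eq:sep}, and $A'$ is $\RFR p$ by Proposition~\ref{prop:cube}.
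\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from the classification of finite Coxeter groups, since $E_7$ and $E_8$ contain $E_6$.

For (ii), let $\Psi$ have type $A_{n-1}$. By \eqref{eq:KY}, the Artin group $K(\Psi)$ has finite index in $\VB_n$. View $e_i-e_j$ as an arrow from $i$ to $j$. Two distinct arrows have label $\infty$ exactly when they share a tail, share a head, or are opposite. So an irreducible clique is a directed path or a directed cycle of length at least three, as observed in \cite{GP12}. It has type $A_k$ or $\wt A_k$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
For $m,n\geq2$ and $0\leq k\leq n$, put
\[
M_n^k(m)=\{t\in\bC^n:\ t_i^m\neq t_j^m\text{ for }i\neq j,\quad t_1\cdots t_k\neq0\}.
\]
Let $P$ be the set of primes dividing $m$. We show that $\pi_1(M_n^k(m))$ has trivial radical.

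Taking $m$-th powers makes $M_n^n(m)$ a regular $(\bZ/m)^n$-cover of the ordered configuration space of $\bC^*$. The latter has fundamental group $\PB_{n+1}=F_n\rtimes\PB_n$, where $x_i\in F_n$ is a meridian of the $i$-th coordinate hyperplane and $\PB_n$ acts by Artin's representation. The cover corresponds to $\ker(F_n\to(\bZ/m)^n)\rtimes\PB_n$.

Filling in the hyperplanes $t_i=0$ for $i>k$ kills their meridians. The subgroup killed is invariant under the deck group, so it is the normal closure in $\PB_{n+1}$ of the $x_i^m$ with $i>k$. This equals their normal closure in $F_n$. Hence $\pi_1(M_n^k(m))$ embeds in $G^0\rtimes\PS(F_n)$, where $G=F_n/\ncl{x_i^m:i>k}$. Now apply Corollary~\ref{cor:semidirect}.

For $de\geq2$ and $n\geq 2$, the reflection arrangement of $G(de,e,n)$ has complement $M_n^0(e)$ if $d=1$, and $M_n^n(de)$ if $d\geq2$. The remaining cases give $\PB_n$ or $\bZ$. The pure Artin group of type $D_n$ is $\pi_1(M_n^0(2))$, and that of type $H_3$ embeds in that of type $D_6$ by Lemma~\ref{lem:component}.

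Finally, by \cite{vdL83}, the Artin group of type $\wt B_n$ is commensurable with the fundamental group of
\[
\{x\in\bC^n:\ x_i\notin\bZ,\quad x_i\pm x_j\notin\bZ\text{ for }i\neq j\}/\bZ^n .
\]
The coordinates $u_i=\cot(\pi x_i)$ identify this space with $\{u\in\bC^n: u_i^2\neq-1,\ u_i^2\neq u_j^2\}$; compare \cite{CMS10}. Its product with $\bC^*$ is $M_{n+1}^1(2)$, so its fundamental group is $\RFR2$.
\end{proof}

\end{document}
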